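\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.04in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{tconjecture*}{The Trautman Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.4em}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

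\begin{document}
\title{Generic Failure of the Trautman Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curry recently found a strongly pseudoconvex CR $3$-manifold that has a nowhere-zero closed section of its canonical bundle and is not embeddable near a given point. We show that a generic structure with such a section has no nonconstant CR distribution on any connected open set. On $\R^3$ the nonembeddable locus can be any closed set, and the structure can be quasianalytic. We also settle the one-sided realization question left open by Curry: locally, every such structure is the pseudoconcave boundary of a complex surface with a holomorphic volume form, but generically Bryant's flow has no solution in either direction.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The \emph{canonical bundle} $K$ of a CR $3$-manifold $(M,T^{0,1})$ consists of the complex $2$-forms whose kernel contains $T^{0,1}$. On a hypersurface in $\C^2$ it is trivialized by a closed form, the pullback of $dz_1\wedge dz_2$. Trautman proposed a converse.

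\begin{tconjecture*}[\cite{Trautman}]
A smooth CR $3$-manifold on which $K$ has a closed section without zeros embeds locally in $\C^2$.
\end{tconjecture*}

Curry \cite{Curry} has disproved this. Here we determine how badly it fails, and we prove a one-sided statement that survives.

\subsection{Earlier Work}
The conjecture comes from relativity, where closed sections of $K$ describe null Maxwell fields. Jacobowitz \cite{Jacobowitz} had already shown that such a section, together with one strongly independent CR function, gives a local embedding.

When no condition is imposed on $K$, nonembeddability is well understood. The first example is due to Nirenberg \cite{Nirenberg}, who built on Lewy \cite{Lewy}. Jacobowitz and Tr\`eves \cite{JT82,JT83} showed that the phenomenon is generic (see also \cite{HN}), and Rosay \cite{Rosay} gave examples without nonconstant CR distributions. These constructions do not keep track of a closed section of $K$.

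Curry's idea was to perturb the closed section itself. On $\C\times\R\cong\R^3$, with coordinates $(z,t)$ and $w=t+\frac\ii2|z|^2$, he associates to a real function $\phi$ the closed form and vector field
\begin{equation}\label{eq:curry}
 \Omega_\phi=-dz\wedge dw-d(\phi\,d\bar z),\qquad
 L_\phi=\partial_{\bar z}-\tfrac\ii2z\partial_t+\phi_t\partial_z-\phi_z\partial_t .
\end{equation}
They are related by $\Omega_\phi=\iota_{L_\phi}(dz\wedge d\bar z\wedge dt)$. His main theorem \cite[Theorem 1.1]{Curry} provides a $C^2$-small $\phi\ge0$, supported near the origin, for which every $C^1$ solution of $L_\phi h=0$ near the origin has $dh(0)=0$. This is a statement about first derivatives at one point. It does not exclude nonconstant CR functions, or embeddings near other points.

\subsection{Main Results}
Our first theorem concerns the same family \eqref{eq:curry}.

\begin{theorem}\label{thm:main}
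Let $\Sigma\subset\C\times\R$ be any closed set, let $\varepsilon>0$, and let $m_0,m_1,\dots$ be positive numbers with $(m_k/k!)^{1/k}\to\infty$. There is a smooth real function $\phi$, real analytic outside $\Sigma$, with
\[
 |\partial^\gamma\phi(x)|\le\varepsilon\,m_{|\gamma|}\,e^{-|x|}
 \qquad\text{for all $x$ and all multi-indices $\gamma$,}
\]
such that:
\begin{enumerate}
\item $L_\phi$ spans a strongly pseudoconvex CR structure;
\item $\Omega_\phi$ is a nowhere-zero closed section of its canonical bundle;
\item every CR distribution on a connected open set that meets $\Sigma$ is constant.
\end{enumerate}
In particular, the structure is locally embeddable at $p$ if and only if $p\notin\Sigma$.
\end{theorem}

For $\Sigma=\C\times\R$ no open subset is embeddable. For $\Sigma=\{0\}$ the structure is analytic except at one point, where its only germs of CR distributions are the constants.

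\begin{remark}
Both hypotheses are sharp. The nonembeddable locus of a CR structure is always closed. If $(m_k/k!)^{1/k}$ is bounded, then $\phi$ is analytic and the structure is locally embeddable. Thus, among the Denjoy--Carleman classes with $m_k/k!$ logarithmically convex, the conjecture holds only in the analytic class. It fails, for instance, in the quasianalytic class $m_k=k!\,(\log(k+e))^k$, which contains no bump functions. We know of no earlier quasianalytic examples in dimension three, even without condition (ii).
\end{remark}

\subsection{Genericity on Arbitrary Manifolds}
Following Bryant \cite{Bryant}, a \emph{unimodular CR structure} on a $3$-manifold $M$ is a smooth nowhere-zero closed complex $2$-form $\Omega$ whose kernel is a strongly pseudoconvex CR structure. Given $\Omega$ and an open set $U\subset M$, let $\cS(\Omega,U)$ be the set of smooth complex $1$-forms $\beta$ that vanish to infinite order on $M\setminus U$ and for which $\Omega+d\beta$ is again a unimodular CR structure. In the $C^\infty$ topology this is a $G_\delta$ subset of a Fr\'echet space, hence a Baire space.

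\begin{theorem}\label{thm:generic}
For a residual set of $\beta\in\cS(\Omega,U)$, every CR distribution for $\Omega+d\beta$ on a connected open subset of $U$ is constant. If $\Omega=-dz\wedge dw$ on $\C\times\R$ and $U$ is bounded, there are such $\beta$ of the form $-\phi\,d\bar z$, with $\phi\ge0$ arbitrarily small in $C^\infty$.
\end{theorem}

The second sentence contains Curry's main theorem. The first, with $U=M=S^3$, strengthens his global example, which is $C^1$-close to the standard sphere and nonembeddable at a chosen point.

The ratio of two closed sections of $K$ is a CR function. Also, a contact form is pseudo-Einstein exactly when it is locally volume-normalized with respect to a closed section \cite{CaseYang,Hirachi}. Taking $U=M$ therefore gives:

\begin{corollary}
Every unimodular CR structure is a $C^\infty$ limit of cohomologous ones that are nowhere locally embeddable and that have, on each connected open set, exactly one nonzero closed section of $K$ and one pseudo-Einstein contact form, up to constant factors.
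\end{corollary}

\subsection{One-Sided Realization}
A closed complex $2$-form $\Upsilon$ on a $4$-manifold with $\Upsilon\wedge\Upsilon=0$ and $\Upsilon\wedge\overline\Upsilon\ne0$ is a holomorphic volume form for a unique complex structure. The pair is called a \emph{unimodular complex surface}. We allow a boundary, up to which $\Upsilon$ must be smooth.

Bryant \cite{Bryant} introduced a flow of unimodular CR structures whose solutions sweep out such surfaces; see \eqref{eq:flow}. Curry \cite[\S1.2]{Curry} left open the possibility that this flow can always be solved locally for small negative time, so that every unimodular CR structure would be a pseudoconcave boundary. It turns out that the realization always exists, although the flow generically does not.

\begin{theorem}\label{thm:concave}
Let $\Omega$ be a unimodular CR structure on $M$, and let $N_0\subset M$ be open and relatively compact. For some $\delta>0$ there is a unimodular complex surface structure $\Upsilon$ on $N_0\times[0,\delta)$ that pulls back to $\Omega$ on $N_0\times\{0\}$ and makes this boundary strongly pseudoconcave. If $M$ is compact, one may take $N_0=M$.
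\end{theorem}

\begin{theorem}\label{thm:flow}
For a residual set of $\beta\in\cS(\Omega,U)$, Bryant's flow with initial value $\Omega+d\beta$ has no smooth solution on $O\times[0,\delta)$ or on $O\times(-\delta,0]$, for any nonempty open $O\subset U$ and any $\delta>0$.
\end{theorem}

Pseudoconcave extensions of the CR structure alone are due to Kiremidjian \cite{Kiremidjian} and Cho \cite{Cho}. The new point in Theorem~\ref{thm:concave} is that the given form $\Omega$ extends holomorphically.

\section{Peak functions and compact sets of CR distributions}\label{sec:peak}

Let $B\subset\R^3$ be an open ball with volume form $dV$, and let $\Omega$ be a unimodular CR structure on $B$. Write $\Omega=\iota_LdV$. Then $L$ is divergence-free, and a distribution $h$ is CR exactly when $dh\wedge\Omega=(Lh)\,dV$ vanishes.

We use two classical facts about real analytic $\Omega$. First, each point has a neighborhood that CR embeds in the boundary of a strongly convex domain in $\C^2$; this is analytic embeddability combined with Narasimhan's lemma. Second, \emph{unique continuation} holds: a CR distribution on a connected open set is zero if it vanishes on a nonempty open subset. This is Bony's form of Holmgren's theorem \cite[Theorem 8.6.6]{HormanderBook}, which applies because $L$, $\bar L$ and $[L,\bar L]$ are everywhere independent.

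\begin{lemma}\label{lem:peak}
Suppose that $\Omega$ is real analytic, that $B'\subset B$ is a ball, and that $\alpha$ is a constant complex $1$-form with $\Omega\wedge\alpha\ne0$ on $B'$. There are $\psi\in C_c^\infty(\R^3)$, $\chi\in C_c^\infty(B')$, $\kappa>0$ and an open set $V\subset B'$ such that:
\begin{enumerate}
\item $L\psi=0$ near $\supp\chi$, and $\re\psi\ge5\kappa$ on $\supp d\chi$;
\item on $V$ we have $\chi=1$, $\re\psi<\kappa$ and $L\bar\psi\neq0$;
\item a CR distribution $h$ on $B$ with $dh\wedge d\psi\wedge\alpha=0$ on $V$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed a connected open set $V_0\subset B'$ in a strongly convex boundary. For $q\in V_0$, the supporting hyperplane at $q$ gives a complex affine function whose restriction $\psi_q$ to $V_0$ satisfies
\begin{equation}\label{eq:peak}
 L\psi_q=0,\qquad\psi_q(q)=0,\qquad d\psi_q\neq0,\qquad\re\psi_q(x)\ge c|x-q|^2
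\end{equation}
with $c>0$. Since $d\re\psi_q(q)=0$, we have $L\bar\psi_q(q)=0$. However, $L\bar\psi_q$ cannot vanish on an open set, since $L$, $\bar L$ and $[L,\bar L]$ would all annihilate $\psi_q$ there.

Pick $q_1\in V_0$, and then $q_2\in V_0$ with $L\bar\psi_{q_1}(q_2)\ne0$. Write $\psi_j=\psi_{q_j}$. Then $q_1\neq q_2$. At $q_2$ the form $d\psi_2$ annihilates $\bar L$ and $d\psi_1$ does not, so $d\psi_1\wedge d\psi_2\ne0$ there.

Choose cutoffs $\chi_j\in C_c^\infty(V_0)$ with disjoint supports and $\chi_j=1$ near $q_j$. Let $\chi=\chi_1+\chi_2$, and choose $\psi$ equal to $\psi_j$ near $\supp\chi_j$. Then (i) holds for small $\kappa$. Close to each $q_j$ there is a nonempty open set $V_j$ on which (ii) holds. Put $V=V_1\cup V_2$.

Let $h$ be as in (iii). On $V_0$ the current $dh\wedge d\psi_j$ is closed and annihilated by $\iota_L$. It therefore equals $F_j\Omega$ for a CR distribution $F_j$. Since $\Omega\wedge\alpha\ne0$, we have $F_j=0$ on $V_j$, and hence on $V_0$ by unique continuation. Thus $dh\wedge d\psi_1=dh\wedge d\psi_2=0$ on $V_0$, so $dh=0$ near $q_2$. By unique continuation again, $h$ is constant.
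\end{proof}

Fix an integer $n\ge1$ and a function $\varrho\in C_c^\infty(B)$ with integral zero. For a smooth $2$-form $\Omega$ on $B$, let $\cH(\Omega)=\cH_{B,\varrho,n}(\Omega)$ be the set of $h\in\mathcal D'(B)$ with
\begin{equation}\label{eq:H}
 dh\wedge\Omega=0,\qquad\pair h\varrho=1,\qquad
 |\pair hu|\le n\|u\|_{C^n}\quad\text{for all }u\in C_c^\infty(B).
\end{equation}

\begin{lemma}\label{lem:compact}
The set $\cH(\Omega)$ is convex and weakly compact, and contains no constant. If $\Omega_j\to\Omega$ in $C^\infty(B)$ and $h_j\in\cH(\Omega_j)$, then there is $h\in\cH(\Omega)$ such that, along a subsequence, $\pair{h_j}{u_j}\to\pair hu$ whenever $u_j\to u$ in $C_c^\infty(B)$. In particular, $\cH(\Omega)=\emptyset$ is an open condition on $\Omega$.
\end{lemma}

\begin{proof}
The last condition in \eqref{eq:H} defines a ball in the dual of a separable normed space. This ball is weakly compact and metrizable, and the first two conditions are affine and weakly closed. If $h_j\to h$ weakly in the ball, the uniform bound gives $\pair{h_j}{u_j}\to\pair hu$. This allows us to pass to the limit in $dh_j\wedge\Omega_j=0$.
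\end{proof}

\section{Gaussian wave packets}\label{sec:packets}

The perturbation we would like to use is $e^{\lambda(\psi-4\kappa)}f$, with $f\in C_c^\infty(V)$ and $\lambda$ large. We replace it by an entire function, using a Gaussian kernel in the spirit of Baouendi and Tr\`eves \cite{BT}.

\begin{lemma}\label{lem:packet}
Let $\psi\in C_c^\infty(\R^3)$, $f\in C_c^\infty(B')$ and $\kappa>0$, with $\re\psi\le\kappa$ on $\supp f$. There are constants $A,C>0$ and entire functions $g_\lambda$ on $\C^3$, for $\lambda\ge1$, such that
\begin{equation}\label{eq:packet}
 |g_\lambda(x+\ii x')|\le C\lambda^{3/2}
 \exp\Bigl(\lambda\bigl[-2\kappa-\tfrac12A\dist(x,B')^2+\tfrac32A|x'|^2\bigr]\Bigr),
\end{equation}
and such that $f_\lambda:=e^{\lambda(4\kappa-\psi)}g_\lambda$ tends to $f$ in $C^\infty(\R^3)$. On compact sets disjoint from $\supp f$, every derivative of $f_\lambda$ decays exponentially in $\lambda$.
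\end{lemma}

\begin{proof}
Let $C_1=\sup|\psi'|$, and take $A\ge1+\sup\|\psi''\|+C_1^2/\kappa$. The Gaussian integral
\[
 J(y)=\int_{\R^3}\exp\bigl(-A|\xi|^2-\tfrac12\psi''(y)[\xi,\xi]\bigr)\,d\xi
\]
is smooth and nowhere zero, since $J^2=\pi^3/\det(AI+\frac12\psi'')$. For $\zeta\in\C^3$ define
\[
 g_\lambda(\zeta)=\lambda^{3/2}\int_{\R^3}
 \exp\Bigl(\lambda\bigl[\psi(y)-4\kappa+\psi'(y)\cdot(\zeta-y)-A(\zeta-y)\cdot(\zeta-y)\bigr]\Bigr)
 \frac{f(y)}{J(y)}\,dy,
\]
where the dot product is complex bilinear. For $\zeta=x+\ii x'$ and $y\in\supp f$, the real part of the bracket is at most
\[
 -3\kappa+C_1|x-y|+C_1|x'|-A|x-y|^2+A|x'|^2 .
\]
Since $C_1r\le\frac12\kappa+\frac12Ar^2$ for all $r$, this gives \eqref{eq:packet}.

For real $x$, substitute $y=x-\lambda^{-1/2}\xi$. By Taylor's formula,
\[
 f_\lambda(x)=\int_{\R^3}\exp\Bigl(-A|\xi|^2-\int_0^1r\,\psi''(x-r\lambda^{-1/2}\xi)[\xi,\xi]\,dr\Bigr)
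 \frac fJ(x-\lambda^{-1/2}\xi)\,d\xi .
\]
Each $x$-derivative of the integrand is bounded by a polynomial in $\xi$ times $e^{-|\xi|^2}$, uniformly in $x$ and $\lambda$. Hence $f_\lambda\to J\cdot(f/J)=f$ with all derivatives. If $\dist(x,\supp f)\ge r_0>0$, only $|\xi|\ge r_0\lambda^{1/2}$ contributes, which gives the last assertion.
\end{proof}

\section{Removing CR distributions}\label{sec:removal}

We now show that one small perturbation empties the set $\cH(\Omega)$. We test the CR equation against $\chi e^{-\lambda\psi}$, as in H\"ormander's nonsolvability argument \cite{Hormander60}. The perturbation is designed to cancel the exponential factor, leaving a fixed linear condition on the solution. Its amplitude $f$ is chosen by the Hahn--Banach theorem so that this condition cannot be met.

\begin{proposition}\label{prop:removal}
Let $\Omega$, $B'$ and $\alpha$ be as in Lemma~\ref{lem:peak}, and fix $\varrho$ and $n$. There are entire functions $\phi_\lambda$, real on $\R^3$ and satisfying an estimate of the form \eqref{eq:packet}, such that $\cH(\Omega+d(\phi_\lambda\alpha))=\emptyset$ for all large $\lambda$.
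\end{proposition}

\begin{proof}
If $\cH(\Omega)$ is empty, take $\phi_\lambda=0$. Otherwise take $\psi,\chi,\kappa,V$ from Lemma~\ref{lem:peak}, and define a divergence-free field $Y$ by $\iota_YdV=d\psi\wedge\alpha$. Thus $dh\wedge d\psi\wedge\alpha=(Yh)\,dV$. By Lemmas~\ref{lem:peak}(iii) and~\ref{lem:compact}, the set $\{(Yh)|_V:h\in\cH(\Omega)\}$ is a weakly compact convex subset of $\mathcal D'(V)$ that misses $0$. The Hahn--Banach theorem gives $f\in C_c^\infty(V)$ with
\begin{equation}\label{eq:separate}
 \re\pair{Yh}f\ge1\qquad\text{for all }h\in\cH(\Omega).
\end{equation}
Apply Lemma~\ref{lem:packet} to $f$ and set $\phi_\lambda(\zeta)=g_\lambda(\zeta)+\overline{g_\lambda(\bar\zeta)}$. By \eqref{eq:packet} and Cauchy's estimates, every derivative of $\phi_\lambda$ is exponentially small on $\R^3$.

Suppose that there are $h_\lambda\in\cH(\Omega+d(\phi_\lambda\alpha))$ for a sequence $\lambda\to\infty$. We may assume that they converge to some $h\in\cH(\Omega)$ as in Lemma~\ref{lem:compact}. Put
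\[
 E_\lambda=e^{\lambda(\bar\psi-\psi)},\qquad
 k_\lambda=e^{\lambda(4\kappa-\psi)}\phi_\lambda=f_\lambda+E_\lambda\bar f_\lambda ,
\]
and note that $|E_\lambda|=1$. Test the equation $dh_\lambda\wedge(\Omega+d(\phi_\lambda\alpha))=0$ against $\chi e^{\lambda(4\kappa-\psi)}$. Integrating by parts, and using $d\psi\wedge\Omega=0$ on $\supp\chi$, we obtain
\[
 0=-\int h_\lambda e^{\lambda(4\kappa-\psi)}d\chi\wedge\Omega
 +\int k_\lambda\,d\chi\wedge dh_\lambda\wedge\alpha
 +\lambda\pair{Yh_\lambda}{\chi k_\lambda}.
\]
On $\supp d\chi$, both $e^{\lambda(4\kappa-\psi)}$ and $k_\lambda$ are exponentially small with all derivatives. By the bound in \eqref{eq:H}, the first two terms tend to zero. Hence
\begin{equation}\label{eq:moment}
 \pair{Yh_\lambda}{\chi f_\lambda}+\pair{Yh_\lambda}{\chi E_\lambda\bar f_\lambda}\longrightarrow0 .
\end{equation}
The first term here tends to $\pair{Yh}f$.

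In the second term we may replace $\chi$, with an exponentially small error, by a cutoff supported in $V$ and equal to $1$ near $\supp f$. After integration by parts the term becomes $\lambda\pair{h_\lambda}{E_\lambda u_\lambda}$, with $u_\lambda$ bounded in $C_c^\infty(V)$. On $V$ we have $LE_\lambda=\lambda(L\bar\psi)E_\lambda$ and $L\bar\psi\ne0$. Setting $v_\lambda=u_\lambda/L\bar\psi$, we find
\[
 \lambda\pair{h_\lambda}{E_\lambda u_\lambda}
 =-\pair{Lh_\lambda}{E_\lambda v_\lambda}-\pair{h_\lambda}{E_\lambda Lv_\lambda}.
\]
The first term on the right is exponentially small, because $(Lh_\lambda)\,dV=-dh_\lambda\wedge d(\phi_\lambda\alpha)$. The second has the same form as the left side, with one power of $\lambda$ fewer. Any pairing $\pair{h_\lambda}{E_\lambda u}$ with $u$ in a bounded subset of $C_c^\infty(V)$ is $O(\lambda^n)$. So $n+2$ such steps show that the second term of \eqref{eq:moment} tends to zero.

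It follows that $\pair{Yh}f=0$, which contradicts \eqref{eq:separate}.
\end{proof}

We finish with Baire's theorem, as in \cite{Lewy,JT83}. For each ball $B$, let $\varrho$ range over a countable dense set of test functions with integral zero. If a CR distribution is defined near $\overline B$ and is nonconstant on $B$, then a multiple of it lies in some $\cH_{B,\varrho,n}$. It therefore suffices to make all these sets empty.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Sigma=\emptyset$, take $\phi=0$. Otherwise set
\[
 \mathcal W=\{x+\ii x'\in\C^3:|x'|<\tfrac12\dist(x,\Sigma)\},\qquad
 \|\phi\|=\sup_{x,\gamma}e^{|x|}|\partial^\gamma\phi(x)|/m_{|\gamma|}.
\]
Consider the smooth real functions with $\|\phi\|<\infty$ whose restrictions to $\R^3\setminus\Sigma$ extend holomorphically to $\mathcal W$. They form a Fr\'echet space under $\|\cdot\|$ and the supremum norms on compact subsets of $\mathcal W$. Let $\mathcal B$ be the closure of its subspace of entire functions, and let $\mathcal B_\varepsilon=\{\phi\in\mathcal B:\|\phi\|<\varepsilon\}$. This is a nonempty Baire space.

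We have $[L_0,\bar L_0]=\ii\partial_t$ and
\[
 L_\phi=L_0+\phi_t\bar L_0-(\phi_z+\tfrac\ii2\bar z\phi_t)\partial_t .
\]
For $\phi\in\mathcal B_\varepsilon$, the last two coefficients and their derivatives along $L_0,\bar L_0,\partial_t$ are $O(\varepsilon)$ uniformly on $\R^3$. After decreasing $\varepsilon$, properties (i) and (ii) thus hold for all $\phi\in\mathcal B_\varepsilon$.

Let $B$ be a ball with rational center and radius that meets $\Sigma$. The condition $\cH_{B,\varrho,n}(\Omega_\phi)=\emptyset$ is open in $\mathcal B_\varepsilon$ by Lemma~\ref{lem:compact}. To see that it is dense, fix an entire $\phi\in\mathcal B_\varepsilon$ and a compact set $\mathcal W_0\subset\mathcal W$. Choose a ball $B'\subset B$ centered on $\Sigma$, so small that $|x'|\le\frac12\dist(x,B')$ on $\mathcal W_0$. Apply Proposition~\ref{prop:removal} to $\Omega_\phi$ with $\alpha=-d\bar z$, noting that $\Omega_\phi\wedge d\bar z\neq0$. Then $\cH(\Omega_{\phi+\phi_\lambda})=\emptyset$ for large $\lambda$.

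By \eqref{eq:packet}, $\phi_\lambda\to0$ uniformly on $\mathcal W_0$. On the strip $|x'|\le\sigma$, where $\frac32A\sigma^2=\kappa$, the same estimate gives $|\phi_\lambda|\le C\lambda^{3/2}e^{-\kappa\lambda}e^{-|x|}$. By Cauchy's estimates and the hypothesis on $m_k$,
\[
 \|\phi_\lambda\|\le C\lambda^{3/2}e^{-\kappa\lambda}\sup_k\frac{(2/\sigma)^kk!}{m_k}\longrightarrow0 .
\]
This proves density.

Choose $\phi$ in the intersection of these countably many dense open sets. Let $h$ be a CR distribution on a connected open set $O$ that meets $\Sigma$, and let $O_0$ be the largest open subset of $O$ on which $dh=0$. By construction $O_0\supset O\cap\Sigma$. Outside $\Sigma$ the structure is analytic, so by unique continuation $O_0$ has no boundary point in $O\setminus\Sigma$. Hence $O_0=O$, which is (iii). Analyticity also gives local embeddings outside $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
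Take a countable base of $U$ consisting of coordinate balls $B$, each relatively compact in a larger ball $B_1\subset U$ of the same chart. Fix such a $B$ and a cutoff $\chi_0\in C_c^\infty(B_1)$ equal to $1$ on $B$.

The forms $\beta$ for which $\Omega+d\beta$ is analytic on $B$, in this chart, are dense in $\cS(\Omega,U)$. Indeed, write $\Omega+d\beta=d\omega$ on $B_1$, and choose polynomial $1$-forms $\omega_j\to\omega$ in $C^\infty(B_1)$. Then $\beta+\chi_0(\omega_j-\omega)$ has the required property, tends to $\beta$, and lies in $\cS(\Omega,U)$ for large $j$.

For such a $\beta$, choose $B'$ and $\alpha$ with $(\Omega+d\beta)\wedge\alpha\ne0$ on $B'$, and apply Proposition~\ref{prop:removal}. The forms $\beta+\chi_0\phi_\lambda\alpha$ tend to $\beta$. So the open condition $\cH_{B,\varrho,n}(\Omega+d\beta)=\emptyset$ is dense, and Baire's theorem gives the first assertion.

For the second, consider the real functions $\phi$ that are positive on $U$, vanish to infinite order elsewhere, and make $\Omega_\phi$ unimodular. They form a $G_\delta$ subset of a Fr\'echet space, with elements arbitrarily close to $0$. The same argument applies in this set: approximate $\phi$ on $B_1$ by real polynomials, and take $\alpha=-d\bar z$. Both steps make small real changes with compact support in $U$, so they preserve positivity.
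\end{proof}

\section{Extension to the pseudoconcave side}\label{sec:concave}

Bryant \cite[\S2]{Bryant} shows that a unimodular CR structure has a unique coframe $(\theta,\eta,\bar\eta)$, with $\theta$ real, such that
\begin{equation}\label{eq:structure}
 \Omega=\theta\wedge\eta,\qquad d\theta=\ii\eta\wedge\bar\eta,\qquad
 d\eta=\ii\theta\wedge(a\eta+b\bar\eta).
\end{equation}
Here $a$ is real, and our $a,b$ are twice his. Let $(T,Z,\bar Z)$ be the dual frame, so that $\bar Z$ spans $T^{0,1}$. By \eqref{eq:structure} and its exterior derivative, these fields preserve $\mu=\theta\wedge d\theta$, and
\begin{equation}\label{eq:brackets}
 [Z,\bar Z]=-\ii T,\qquad[T,Z]=-\ii aZ+\ii\bar b\bar Z,\qquad Zb=\bar Za .
\end{equation}

Suppose that a unimodular complex surface structure on $M\times[0,\delta)$ equals $(\theta-\ii\,ds)\wedge\eta$ along $s=0$. Then the boundary is strongly pseudoconcave. With $\theta+\ii\,ds$ instead, it is strongly pseudoconvex. The sign can be read from the model $dw\wedge dz$ with $w=t+\frac\ii2|z|^2-\ii s$, where $s>0$ is the region $\im w<\frac12|z|^2$. (The names of the two sides are interchanged in \cite{Bryant}.)

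We first solve $\Upsilon\wedge\Upsilon=0$ to infinite order at $s=0$. We then remove the error using the weighted adjoint of the linearized equation, a device familiar from Corvino's gluing method \cite{Corvino}.

Fix an open set $N$ with $N_0\Subset N\Subset M$, and put $X=N\times(0,\delta)$ and $\vol=ds\wedge\mu$. Call a smooth function or form \emph{flat} if each of its derivatives is $O(s^j)$ for all $j$. Call it \emph{tempered} if each derivative is $O(s^{-j})$ for some $j$.

\begin{lemma}\label{lem:formal}
There is a smooth closed $2$-form $\Upsilon_0$ on $M\times[0,1]$, equal to $(\theta-\ii\,ds)\wedge\eta$ along $s=0$, with $\Upsilon_0^2=E\,\vol$ and $E$ flat on $N\times(0,1)$. There is also a real function $g(s)$ on $(0,1)$ such that $e^g$ and $e^{-g}E$ are flat there, $g'\ge1/s$, and $g^{(k)}=O(s^{-2k})$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Start from $\Omega-\ii\,d(s\eta)$, whose square is $O(s)$. For $k\ge1$ and $u\in C^\infty(M)$, adding $d(s^{k+1}u\bar\eta)$ changes the square by $-2\ii(k+1)s^ku\,\vol+O(s^{k+1})$. The Taylor coefficients of the square can thus be removed one at a time. Borel's lemma, applied to the primitives, gives $\Upsilon_0$.

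Choose $1\ge c_1\ge c_2\ge\dots>0$ with $c_n\|s^{-n}E\|_{C^n(\overline N\times[0,1])}\le1$, and define
\[
 e^{-g(s)}=\Phi(1/s),\qquad\Phi(x)=\sum_{n\ge1}c_nx^n/n! .
\]
The resulting series for $e^{-g}E$ has flat terms and converges in every $C^k$, so its sum is flat. For $x\ge1$ we have $x\Phi'\ge\Phi$ and $0<\Phi^{(k)}\le2\Phi$. These give the bounds on the derivatives of $g$. Since also $e^g=O(s^n)$ for every $n$, the function $e^g$ is flat.
\end{proof}

Let $\omega_1=-\frac\ii2ds$ and $\omega_2=\frac\ii2\bar\eta$, and define vector fields $L_1,L_2$ by $\iota_{L_j}\vol=2\omega_j\wedge\Upsilon_0$. The field $L_1$ is divergence-free and satisfies $L_1s=0$. Along $s=0$,
\[
 L_1=\bar Z,\qquad L_2=\partial_s+\ii T .
\]
Set $D_j=e^g\bar L_je^{-g}$. Norms, Hermitian products $(\cdot,\cdot)$ and adjoints below refer to $L^2(X,\vol)$. Pseudoconcavity enters only through the following Carleman estimate.

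\begin{lemma}\label{lem:carleman}
If $\delta$ is small, then $\|v\|^2\le\|D_1v\|^2+\|D_2v\|^2$ for all $v\in C_c^\infty(X)$.
\end{lemma}

\begin{proof}
It suffices to treat the conjugate operators $\bar D_1=L_1$ and $\bar D_2=L_2-g'L_2s$. The real field $T'=-\ii[L_1,\bar L_1]$ satisfies $T's=0$ and equals $T$ along $s=0$. Integration by parts gives
\[
 (\ii T'v,v)=\|L_1v\|^2-\|\bar L_1v\|^2 .
\]
For small $s$ we can write $L_2\equiv p\,\partial_s+\ii qT'$ modulo $L_1,\bar L_1$, where $p=q=1$ at $s=0$. With $\rho=1/(p\re(q/p))$ we obtain
\[
 \rho L_2=\ii T'+R+r_1L_1+r_2\bar L_1 ,
\]
where $r_1,r_2$ are smooth functions and $R$ is a real vector field with $Rs\ge\frac12$. In particular $\rho\bar D_2=\rho L_2-(Rs)g'$. Since $\re(Rv,v)=O(\|v\|^2)$,
\begin{align*}
 \frac1{2\delta}\|v\|^2&\le\int_X(Rs)g'|v|^2\,\vol=\re(\rho L_2v,v)-\re(\rho\bar D_2v,v)\\
 &\le\|L_1v\|^2-\|\bar L_1v\|^2+C\|v\|\bigl(\|v\|+\|L_1v\|+\|\bar L_1v\|+\|\bar D_2v\|\bigr)\\
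 &\le C'\bigl(\|v\|^2+\|\bar D_1v\|^2+\|\bar D_2v\|^2\bigr).
\end{align*}
The constant $C'$ does not depend on $\delta$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Fix $\delta$ as in Lemma~\ref{lem:carleman}. We seek $\Upsilon=\Upsilon_0+d\beta(v)$, where
\[
 \beta(v)=-e^g\bigl((D_1v)\,\omega_1+(D_2v)\,\omega_2\bigr).
\]
For any function $u$ we have $2\Upsilon_0\wedge d(u\omega_j)=\diver(uL_j)\vol=-(\bar L_j^*u)\vol$. After division by $e^g\vol$, the equation $\Upsilon^2=0$ therefore becomes
\begin{equation}\label{eq:scalar}
 Pv+Q(v,v)=-e^{-g}E,\qquad P=D_1^*D_1+D_2^*D_2 .
\end{equation}
Here $Q(v,v')\vol=e^{-g}d\beta(v)\wedge d\beta(v')$. Thus $Q$ is bilinear in the $2$-jets of $v$ and $v'$. Its coefficients are $e^g$ times tempered functions, so they are flat.

For small $\delta$ the real and imaginary parts of $L_1,L_2$ form a frame, so the principal symbol of $P$ is real and uniformly positive. Apply the Riesz representation theorem in the completion of $C_c^\infty(X)$ for the norm $(\|D_1v\|^2+\|D_2v\|^2)^{1/2}$. By Lemma~\ref{lem:carleman}, this gives a bounded linear operator $G$ on $L^2(X)$ with $PGf=f$.

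\emph{Existence.} Fix $\chi\in C_c^\infty(N\times[0,\delta))$ equal to $1$ near $\overline{N_0}\times\{0\}$. Let $\mathcal Y$ be the H\"older space $C^{0,1/2}(\overline X)$. Around each $y\in X\cap\supp\chi$ take a coordinate ball of radius $r=c\,s(y)^2$, with $c$ small and fixed, and rescale it to the unit ball. Because $g^{(k)}=O(s^{-2k})$, the rescaled operators $r^2P$ are uniformly elliptic, with coefficients bounded in every $C^k$. For $f\in\mathcal Y$, put $v=Gf$ and $v_y(\xi)=r^2v(y+r\xi)$. Then $\|v_y\|_{L^2}\le C\|f\|_{\mathcal Y}$, and the interior Schauder estimate gives
\begin{equation}\label{eq:schauder}
 \|v_y\|_{C^{2,1/2}(|\xi|\le1/2)}\le C\|f\|_{\mathcal Y},
\end{equation}
uniformly in $y$.

The flat coefficients of $Q$ absorb all powers of $1/r$. Hence the $C^{0,1/2}$ norm of $\chi Q(Gf,Gf')$ on the ball of radius $r/2$ about $y$ is at most $Cr\|f\|_{\mathcal Y}\|f'\|_{\mathcal Y}$. The factor $r$ also controls H\"older quotients between points at distance more than $r/2$. So $(f,f')\mapsto\chi Q(Gf,Gf')$ is a bounded bilinear map $\mathcal Y\times\mathcal Y\to\mathcal Y$.

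Let $\chi_1\in C_c^\infty(\R)$ equal $1$ near $0$. Since $e^{-g}E$ is flat, $\chi_1(s/\delta_1)e^{-g}E\to0$ in $\mathcal Y$ as $\delta_1\to0$. For small $\delta_1$, the contraction principle therefore gives a solution $f\in\mathcal Y$ of
\[
 f=-\chi_1(s/\delta_1)e^{-g}E-\chi Q(Gf,Gf).
\]
Then $v=Gf$ solves \eqref{eq:scalar} at all points of $X$ near $\overline{N_0}\times\{0\}$.

\emph{Regularity.} For $y$ near $\overline{N_0}\times\{0\}$, the function $v_y$ satisfies \eqref{eq:schauder} and the rescaled equation \eqref{eq:scalar}. In that equation, the quadratic coefficients and the right side tend to zero in every $C^k$ as $s(y)\to0$. For small $s(y)$, its linearization at $v_y$ is thus a $C^{0,1/2}$-small perturbation of the rescaled $r^2P$. Difference quotients and repeated Schauder estimates show that $v_y$ is smooth, with bounds in each $C^k(|\xi|\le\frac14)$ independent of $y$. So $v$ is tempered near $\overline{N_0}\times\{0\}$, and $\beta(v)$ is flat there.

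It follows that $\Upsilon$ is smooth up to $s=0$, where it equals $(\theta-\ii\,ds)\wedge\eta$. It is closed, and on a thinner collar it satisfies $\Upsilon^2=0$ and $\Upsilon\wedge\overline\Upsilon\ne0$.
\end{proof}

\section{Nonexistence for Bryant's flow}\label{sec:flow}

A smooth family $\Omega_\tau$ of unimodular CR structures, with coframes \eqref{eq:structure}, solves \emph{Bryant's flow} if
\begin{equation}\label{eq:flow}
 \partial_\tau\Omega=\ii\,d\eta .
\end{equation}
Equivalently, $(\theta+\ii\,d\tau)\wedge\eta$ is closed in space-time. The pseudoconcave side is $\tau<0$. We shall show that a solution on that side forces $a$ to be smoother than $b$ at $\tau=0$.

Bryant \cite{Bryant} computed the evolution of $a$ and $b$; we rederive it in our normalization. Differentiating $\theta\wedge\Omega=0$ shows that $\dot\theta$ is a multiple of $\theta$. The first two equations in \eqref{eq:structure} then give
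\[
 \dot\theta=-\tfrac23a\theta,\qquad
 \dot\eta=-\tfrac13a\eta-b\bar\eta-\tfrac{2\ii}3(\bar Za)\theta .
\]
Consequently $\dot\mu=-\frac43a\mu$ and
\begin{equation}\label{eq:timebrackets}
 [\partial_\tau,Z]=\tfrac13aZ+\bar b\bar Z,\qquad
 [\partial_\tau,T]=\tfrac23aT+\tfrac{2\ii}3\bigl((\bar Za)Z-(Za)\bar Z\bigr).
\end{equation}
Differentiating the third equation in \eqref{eq:structure} gives
\[
 \dot a=\tfrac\ii3Ta+\tfrac23Z\bar Za+\tfrac23a^2+2|b|^2,\qquad
 \dot b=\ii Tb+\tfrac23\bar Z\bar Za+\tfrac83ab .
\]
With $\Delta=Z\bar Z+\bar ZZ$, the identities \eqref{eq:brackets} turn these into
\begin{equation}\label{eq:evolution}
 \dot a=\tfrac13\Delta a+\tfrac23a^2+2|b|^2,\qquad
 \dot b=-\Delta b+\tfrac83\bar Z\bar Za+\tfrac83ab .
\end{equation}

A \emph{word} $W$ is a product of the operators $Z,\bar Z,T$. Its \emph{weight} $|W|$ counts $1$ for each $Z$ or $\bar Z$, and $2$ for each $T$. A word without $T$ is \emph{horizontal}. By \eqref{eq:brackets}, every word is a linear combination of horizontal words of the same weight.

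\begin{lemma}\label{lem:smoothing}
Consider a family of solutions of \eqref{eq:flow} on $B\times(-\delta,0]$ whose frames and coframes are uniformly bounded in $C^{20}$. Let $m\ge12$ be even. Suppose that at $\tau=0$ the functions $Wb$, $|W|\le m$, are uniformly bounded in $L^2(B)$. Then at $\tau=0$ the functions $Wa$, $|W|=m+2$, are uniformly bounded in $L^2_{\mathrm{loc}}(B)$.
\end{lemma}

\begin{proof}
``Bounded'' will mean uniformly in the family, on compact subsets of $B\times(-\delta,0]$. Let $(H_l)$ be the statement that $Wa$ and $Wb$ are bounded in $L^\infty_\tau L^2_x$ for $|W|\le l$, and in $L^2_{\tau,x}$ for $|W|\le l+1$. The $C^{20}$ bound gives $(H_{12})$.

Let $l\ge14$ be even, and assume $(H_{l-2})$. By the embedding $H^2\subset L^\infty$ in dimension three, $Wa$ and $Wb$ are pointwise bounded for $|W|\le l-6$. Call a function \emph{controlled} if it equals $F_0+ZF_1+\bar ZF_2$ with each $F_i$ bounded in $L^2_{\tau,x}$. Every product $\prod W_iu_i$ with $u_i\in\{a,b,\bar b\}$ and $\sum|W_i|\le l$ is controlled. Indeed, the factor of largest weight is controlled by $(H_{l-2})$. The other factors and their first horizontal derivatives are pointwise bounded, since $l/2+1\le l-6$.

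List the functions $v=W'T^ju$, where $u\in\{a,b\}$, $W'$ is horizontal and $|W'|+2j=l$. Put those with $u=a$ first, and within each group put larger $j$ first. We claim that
\begin{equation}\label{eq:triangular}
 \partial_\tau v=\epsilon_u\Delta v+\sum c\,X_1X_2\tilde v+(\text{controlled}),
 \qquad\epsilon_a=\tfrac13,\quad\epsilon_b=-1 .
\end{equation}
Here the $c$ are constants, $X_1,X_2\in\{Z,\bar Z\}$, and each $\tilde v$ precedes $v$ in the list.

To see this, apply $W'T^j$ to \eqref{eq:evolution}. The quadratic terms give products of the kind just considered. So do the commutators \eqref{eq:timebrackets}, and the commutators of $T$ with $Z$ or $\bar Z$. Up to such products, $W'T^j\bar Z\bar Za$ has the form $X_1X_2\tilde v$ with $\tilde v$ in the first group. Finally, if $W'$ is nonempty, then $[W',\Delta]$ is a combination of words with one $T$ and $|W'|\ge2$ horizontal letters. Moving this $T$ to the right gives terms $X_1X_2\tilde v$ with $j+1$ in place of $j$. This proves \eqref{eq:triangular}.

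Fix $\chi\in C_c^\infty(B\times(-\delta,0])$ with $0\le\chi\le1$. Write $\nabla v=(Zv,\bar Zv)$, let $\|\cdot\|$ be the space-time $L^2$ norm, and put
\[
 D(v)=\|\chi^2\nabla v\|,\qquad e(\tau)=\int_{B\times\{\tau\}}\chi^4|v|^2\mu .
\]
The function $v$ is itself controlled. Pairing it with $\chi^2\bar v$ and integrating by parts gives $\|\chi v\|^2\le C(D(v)+\|\chi v\|)$, so $\|\chi v\|\le C(1+D(v))^{1/2}$.

Suppose that $D(\tilde v)$ is bounded for all $\tilde v$ preceding $v$. Multiply \eqref{eq:triangular} by $\chi^4\bar v$, integrate over $\tau\le\tau_1$, and take real parts. One integration by parts gives, for every $\tau_1\le0$,
\begin{align*}
 \Bigl|\tfrac12e(\tau_1)+\epsilon_u\int_{\tau\le\tau_1}\chi^4|\nabla v|^2\,\mu\,d\tau\Bigr|
 &\le C\bigl(D(v)+\|\chi v\|\bigr)\Bigl(1+\|\chi v\|+\sum D(\tilde v)\Bigr)\\
 &\le C'(1+D(v))^{3/2}.
\end{align*}
If $u=a$, the choice $\tau_1=0$ bounds $D(v)$, and then $e(\tau_1)$ is bounded for all $\tau_1$. If $u=b$, the same conclusions follow provided that $e(0)$ is bounded, which is our hypothesis when $l\le m$.

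Going through the list therefore proves $(H_l)$ for $l\le m$. For $l=m+2$, going through the first group proves the lemma.
\end{proof}

The next lemma shows that arbitrarily small perturbations violate this estimate.

\begin{lemma}\label{lem:rough}
Let $\Omega$ be a real analytic unimodular CR structure near $p$, and let $k\ge2$. On a ball about $p$ there are unimodular CR structures $\Omega_\lambda\to\Omega$ in $C^{k-1}$ with the following properties, stated in their own frames. The derivatives of $b_\lambda$ of weight at most $2k-2$ are uniformly bounded, while the $L^2$ norm of $T_\lambda^ka_\lambda$ on any neighborhood of $p$ tends to infinity.
\end{lemma}

\begin{proof}
Take $\psi=\psi_p$ as in \eqref{eq:peak}. Then $Z\psi(p)=0$, and $T\psi(p)$ is imaginary and nonzero. Set
\[
 F=\lambda^{-k}e^{-\lambda\psi},\qquad\Omega_\lambda=e^{3F}\Omega .
\]
This form is closed because $F$ is CR, and it tends to $\Omega$ in $C^{k-1}$. With $\nu=\ii\bar Z\bar F$, its coframe is $\theta_\lambda=e^{F+\bar F}\theta$, $\eta_\lambda=e^{2F-\bar F}(\eta+\nu\theta)$. Substitution in \eqref{eq:structure} gives
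\begin{align*}
 Z_\lambda&=e^{\bar F-2F}Z,&
 a_\lambda&=e^{-F-\bar F}\bigl(a+4\im TF-2|ZF|^2\bigr),\\
 T_\lambda&=e^{-F-\bar F}(T-\nu Z-\bar\nu\bar Z),&
 b_\lambda&=e^{2F-4\bar F}\bigl(b-\bar Z\bar Z\bar F+(\bar Z\bar F)^2\bigr).
\end{align*}

Applying a word to $e^{-\lambda\psi}$ produces factors $\lambda W_i\psi$. These are $O(\lambda|x-p|)$ if $|W_i|=1$, and $O(\lambda)$ otherwise. Since $\re\psi\ge c|x-p|^2$, it follows that $WF=O(\lambda^{|W|/2-k})$. Derivatives of $b_\lambda$ of weight at most $2k-2$ involve only derivatives of $F$ and $\bar F$ of weight at most $2k$, so they are bounded.

In $T_\lambda^ka_\lambda$, the derivatives of $F$ and $\bar F$ in each term have total weight at most $2k+2$. The only single factors of weight $2k+2$ come from $\im T^{k+1}F$. Hence
\[
 T_\lambda^ka_\lambda=4\lambda\im\bigl((-T\psi)^{k+1}e^{-\lambda\psi}\bigr)+O(\lambda^{1/2}).
\]
On the ball $|x-p|<\lambda^{-1/2}$, the function $(-T\psi)^{k+1}e^{-\lambda\psi}$ has modulus bounded below. Its argument has $T$-derivative of size comparable to $\lambda$. Its imaginary part is therefore bounded away from zero on a fixed proportion of that ball. So the $L^2$ norm of $T_\lambda^ka_\lambda$ there is at least $c'\lambda\cdot\lambda^{-3/4}$, with $c'>0$.
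\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
A solution on $O\times[0,\delta)$ defines an integrable almost complex structure that is smooth up to a strongly pseudoconvex boundary. By Catlin's theorem \cite{Catlin}, such a structure has holomorphic coordinates, smooth up to the boundary, near each boundary point. They restrict to local CR embeddings of $O$. Theorem~\ref{thm:generic} excludes this for a residual set of $\beta$.

For the other direction, let $B$ be one of the coordinate balls in the proof of Theorem~\ref{thm:generic}. Let $\mathcal E_{B,n}$ be the set of $\beta\in\cS(\Omega,U)$ for which there is a solution on $B\times(-1/n,0]$ whose frame and coframe have $C^{20}$ norm at most $n$. Any $\beta$ with a solution on some $O\times(-\delta,0]$ lies in one of these countably many sets. It suffices to show that each is nowhere dense.

Suppose that $\mathcal E_{B,n}$ is dense in a nonempty open set $\mathcal O$. As in the proof of Theorem~\ref{thm:generic}, choose $\beta\in\mathcal O$ with $\Omega+d\beta$ analytic on $B$. There is $k\ge7$ such that $\beta+\beta'\in\mathcal O$ whenever $\beta'$ is supported in $B$ and is small in $C^{k-1}$.

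Apply Lemma~\ref{lem:rough} to $\Omega+d\beta$ at a point $p\in B$, with this $k$. The homotopy formula of the Poincar\'e lemma does not lose derivatives. Together with a cutoff, it gives $\beta_\lambda\in\mathcal O$, for large $\lambda$, with $\Omega+d\beta_\lambda=\Omega_\lambda$ on a fixed ball $B'\Subset B$ about $p$. Replace each $\beta_\lambda$ by a sufficiently close element of $\mathcal E_{B,n}$. On $B'$ the derivatives of $b$ of weight at most $2k-2$ remain bounded, and $T^ka$ remains unbounded in $L^2$ near $p$. This contradicts Lemma~\ref{lem:smoothing} on $B'$ with $m=2k-2$.
\end{proof}

\end{document}
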